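# Fox's trapezoidal conjecture: three-braids, Turk's head links, and a growing range of coefficients of every alternating link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Fox's trapezoidal conjecture, with its Hirasawa–Murasugi refinement, for all alternating closed 3-braids and for all Turk's head links on any number of strands. For an arbitrary alternating link whose Alexander polynomial has span $d$, we prove the first $\lfloor\sqrt d/15\rfloor$ of Fox's inequalities. We also prove a gluing theorem along Conway circles, which reduces the conjecture to twisted basic polyhedra.

## 1. Introduction

Links are oriented and, unless stated otherwise, non-split. By theorems of Crowell [6] and Murasugi [14], an alternating link satisfies
$$\Delta(-t)\doteq a_0+a_1t+\dots+a_dt^d,\qquad a_k=a_{d-k}>0 .$$
For a knot, $d$ is twice the genus. Fox [8] conjectured in 1962 that the sequence is *trapezoidal*: for some $r$,
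$$a_0<\dots<a_r=\dots=a_{d-r}>\dots>a_d .$$
Hirasawa and Murasugi [12] conjectured further that the *stable length* $d-2r+1$ is at most $|\sigma|+1$, where $\sigma$ is the signature.

### Previous results

Fox's conjecture is known for two-bridge links [11], alternating algebraic links [16], and alternating knots of genus at most four [18, 21]. Hafner, Mészáros and Vidinas [10] proved log-concavity, and hence the conjecture, for special alternating links; see [9] for a generalization to vector arrangements. Azarpendar, Juhász and Kálmán [3] treated Murasugi sums of special alternating links in which every sum has length at most two, and links dominated by one twist region. Liao and Wu [13] proved the analogous unimodality statement for plane graphs, using clock moves on spanning trees.

Alternating 3-braids are the simplest Murasugi sums of unbounded length. Beyond the cases above, the conjecture was known for words with at most three pairs of syllables [1] and for $(\sigma_1\sigma_2^{-1})^n$ [2]. It is shown in [3] that the natural extension of the method of [10] fails for 3-braids.

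The Turk's head link $\operatorname{Th}(m,n)$ is the closure of $(\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{m-1}^{\pm1})^n$. Fox's conjecture for this family is posed as a problem in [7]. It was proved for $m=3$ in [2]. For $m=4$, Saurabh [19] proved log-concavity with computer assistance.

For general alternating knots, $a_0\le a_1$ follows from [18]. The paper [3] gives further initial inequalities when there is a long twist region, and otherwise inequalities that are weaker than, or independent of, Fox's.

### New results

In the braid group on $m\ge3$ strands, put
$$\alpha=\prod_{i\text{ odd}}\sigma_i,\qquad \beta=\prod_{i\text{ even}}\sigma_i^{-1}.$$

**Theorem A.** *Let $w$ be a positive word in $\alpha,\beta$ containing both letters. The conjectures of Fox and Hirasawa–Murasugi hold for the closure of $w$ in each of the following cases:*

1. *$m\in\{3,4,6\}$ and $w$ is arbitrary;*
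2. *$m$ is arbitrary and $w=(\alpha\beta)^n$.*

*In particular they hold for all alternating closed 3-braids and all Turk's head links.*

The last assertion uses that $\sigma_1\sigma_2^{-1}\sigma_3\cdots$ is conjugate to $\alpha\beta$.

**Theorem B.** *Every alternating link satisfies*
$$a_0\le a_1\le\dots\le a_{\lfloor\sqrt d/15\rfloor}.$$
*If the link has a prime alternating diagram with $c$ crossings and no bigons, then $a_0\le a_1\le\dots\le a_{\lfloor c/150\rfloor}$.*

Since $c\ge d$, the second statement gives a positive proportion of Fox's inequalities. To my knowledge, no unbounded number of them was previously known for general alternating links. The constants are not optimized.

A *twisting* of an alternating diagram replaces each crossing $v$ by a coherently oriented two-strand braid with $n_v\ge0$ crossings of the same sign as $v$. Call a diagram *robust* if all its connected twistings satisfy Fox's conjecture. Special alternating diagrams are robust by [10], and alternating closed 3-braids are robust by Theorem A.

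A *Conway circle* meets a diagram transversally in four points and cuts it into two tangles. We define its *pieces* as follows.

- If the orientations at the four points read in, in, out, out, close each tangle with one crossing so that the result is alternating. This gives two pieces.
- Otherwise, close each tangle in both crossingless ways. This gives four pieces.

**Theorem C.** *If the pieces of an alternating diagram along a Conway circle are robust, then the diagram is robust.*

A *Conway sum* of two link projections is formed by deleting a small disc around one vertex of each and gluing the remainders.

**Corollary D.**

1. *Fox's conjecture holds for every alternating diagram whose projection is an iterated Conway sum of projections with at most eight vertices.*
2. *It holds for every alternating link of braid index at most three.*
3. *It holds in general if it holds for all connected twistings of Conway's basic polyhedra.*

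The full conjecture is not proved here.

Three ideas are borrowed. The use of a symmetric trace in Lemma 3.2 comes from Oğuz and Ravichandran's proof of unimodality for fence posets [17]. The flips in Section 5 are an analogue of the clock moves of [13]. Lemma 5.2 is essentially the twist-region argument of [3].

## 2. Preliminaries

### Trapezoidal polynomials

For a Laurent polynomial $g(x)$, put
$$\bar g(x)=g(x^{-1}),\qquad \partial g=\frac{g-\bar g}{x-x^{-1}},\qquad [n]=\partial(x^n).$$
Thus $[n]=x^{n-1}+x^{n-3}+\dots+x^{1-n}$ for $n\ge1$. The operator $\partial$ is linear over the symmetric polynomials, and $\partial\bar g=-\partial g$.

A symmetric polynomial has a unique expansion $g=\sum_{j\ge1}c_j[j]$. Its *support* is $\{j:c_j\ne0\}$. Call $g$ *trapezoidal of height $h$* if all $c_j\ge0$ and the support is a progression $h,h-2,\dots,l$. This is Fox's condition, and $l$ is the stable length.

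**Lemma 2.1.**

1. *A sum of trapezoidal polynomials is trapezoidal if the set of their heights is a progression with difference two.*
2. *A product of trapezoidal polynomials of heights $h,h'$ is trapezoidal of height $h+h'-1$.*

*Proof.* In (1), if $j$ lies in the support and is not its maximum, then $j+2$ lies in the support. Part (2) follows from (1) and
$$[i][j]=[i+j-1]+[i+j-3]+\dots+[\,|i-j|+1\,].\qquad\square$$

### Normalization and twisting

Diagrams lie on the sphere. For a connected alternating diagram $D$ with $c$ crossings and $s$ Seifert circles, $d=c-s+1$ [6, 14]. Put
$$f_D=\sum_k a_kx^{2k-d},$$
and put $f_D=0$ if $D$ is disconnected. We use two standard facts.

- The value $\nabla(D)$ of the Conway polynomial at $i[2]$ is $f_D$ times a power of $i=\sqrt{-1}$.
- The determinant $f_D(1)$ is the number of ways to smooth all crossings, ignoring orientation, into a single circle.

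Signs will be determined by the following case of equality in the triangle inequality.

**Sign rule.** Suppose $f=u_1g_1+u_2g_2$, where $|u_j|=1$ and the $g_j$ have nonnegative coefficients. If $f(1)=g_1(1)+g_2(1)$, then $u_j=1$ whenever $g_j\neq0$.

Let $D_n$ be obtained from a connected alternating diagram $D_1$ by twisting one crossing into $n\ge0$ crossings, and write $f_n=f_{D_n}$. The number $f_n(1)$ is an affine function of $n$. The skein relation and the sign rule therefore give $f_{n+1}+f_{n-1}=[2]f_n$. Consequently
$$f_n=\partial(x^nG),\qquad G=f_1-x^{-1}f_0 .\tag{2.1}$$
If the crossing is positive, the same argument gives
$$\nabla(D_n)=u\,i^nf_n\tag{2.2}$$
with a unit $u$ independent of $n$.

## 3. Proof of Theorem A

Fix $\mu>0$, and put $\lambda=\mu^2$,
$$R=\begin{pmatrix}x&\mu\\0&x^{-1}\end{pmatrix},\qquad L=\begin{pmatrix}x&0\\ \mu&x^{-1}\end{pmatrix},\qquad \Phi=(x-x^{-1})^2+\lambda .$$
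We use the same letter for a word $W$ in $R,L$ and for its matrix. Let $|W|$ be its length, and let $e(W)$ be the number of $R$'s minus the number of $L$'s. Define
$$F_\lambda(W)=\frac{\operatorname{tr}W-x^{e(W)}-x^{-e(W)}}{\Phi}.$$

The trace of a word in two matrices of determinant one is a polynomial in their traces and the trace of their product. Here these are $[2]$, $[2]$ and $\Phi+2$. Hence **$\operatorname{tr}W$ is symmetric under $x\mapsto x^{-1}$.**

Let $W'$ be $W$ with its two letters interchanged. Interchanging the two basis vectors and inverting $x$ turns the matrix $W$ into $W'$. Therefore
$$\overline{W_{22}}=W'_{11},\qquad F_\lambda(W')=F_\lambda(W).\tag{3.1}$$

### 3.1 Factorization

Let $w$ contain $p$ letters $\alpha$ and $q$ letters $\beta$. Let $W$ be the corresponding word in $R,L$, and let $f$ be the polynomial of the closure of $w$. We claim that
$$f\doteq[p]^{\epsilon}\prod_{1\le j<m/2}F_{\lambda_j}(W),\qquad \lambda_j=4\cos^2\frac{\pi j}{m},\tag{3.2}$$
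where $\epsilon=1$ for even $m$ and $\epsilon=0$ for odd $m$.

The reduced Burau matrix $\mathcal B(\sigma_i)$ differs from the identity only in row $i$. That row has entries $t,-t,1$ in columns $i-1,i,i+1$, whenever those columns exist. By [4],
$$\det(I-\mathcal B(w))\doteq(1+t+\dots+t^{m-1})\,\Delta(t).$$

Set $t=-x^2$. A diagonal conjugation changes the nontrivial row of $\sigma_i$, for odd $i$, to $(x,x^2,x)$. The same conjugation changes that of $\sigma_i^{-1}$, for even $i$, to $(x^{-1},x^{-2},x^{-1})$. Listing the odd coordinates first gives
$$\mathcal B(\alpha)=x\begin{pmatrix}xI&M\\0&x^{-1}I\end{pmatrix},\qquad 
\mathcal B(\beta)=x^{-1}\begin{pmatrix}xI&0\\M^{\mathsf T}&x^{-1}I\end{pmatrix},$$
where $M$ is the odd-by-even adjacency matrix of the path on $m-1$ vertices.

The singular values of $M$ are $2\cos(\pi j/m)$ for $1\le j<m/2$. So the pair of matrices splits into the $2\times2$ blocks $(xR,x^{-1}L)$ with $\lambda=\lambda_j$. For even $m$ there is also one $1\times1$ block $(x^2,1)$.

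A $2\times2$ block contributes
$$\det(I-x^{e(W)}W)=-x^{e(W)}\Phi F_\lambda(W).$$
Now divide by the corresponding determinant for $\alpha\beta$, whose closure is the unknot. Since $F_\lambda(RL)=1$, this gives (3.2).

### 3.2 Arbitrary words when $\lambda\ge1$

For a word $A$ and an integer $N$, put
$$E_N(A)=\partial(x^NA_{11}).$$

**Lemma 3.1.** *Summing over all occurrences of the letter $L$ in $W$, we have*
$$F_\lambda(W)=\sum_{W=BLC}E_{e(B)}(C).$$

*Proof.* Let $\xi=(x-x^{-1},\mu)$. Direct multiplication gives
$$\xi R=x\xi,\qquad \xi L=x^{-1}\xi+\Phi\,(1,0).$$
By induction on the word,
$$\xi W\binom10=(x-x^{-1})x^{e(W)}+\Phi\sum_{W=BLC}x^{e(B)}C_{11}.$$
Since $R-x^{-1}I=\binom10\xi$, the left side is $\operatorname{tr}(RW)-x^{-1}\operatorname{tr}W$. Both traces are symmetric, so $\partial$ sends the left side to $\operatorname{tr}W$. It sends the first term on the right to $x^{e(W)}+x^{-e(W)}$. $\square$

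**Lemma 3.2.** *Suppose $\lambda\ge1$, $N\ge0$ and $N+|A|\ge1$. Then $E_N(A)$ is trapezoidal of height $N+|A|$.*

*Proof.* Induct on $|A|$, for all $N$ at once. The empty word gives $[N]$. If $A=LC$ or $A=CR$, then $A_{11}=xC_{11}$, so $E_N(A)=E_{N+1}(C)$. We may therefore assume that $A$ begins with $R$ and ends with $L$.

Suppose $N=0$, and write $A=RBL$. Then $A_{22}=x^{-2}B_{22}$. Symmetry of the trace and (3.1) give
$$E_0(A)=-\partial A_{22}=\partial\overline{A_{22}}=E_2(B').$$
The induction hypothesis applies to $B'$.

Suppose $N\ge1$, and write $A=R^aLC$ with $a\ge1$. We compute
$$(1,0)R^aL=\bigl(x^{a+1}+\lambda[a],\ \mu x^{-1}[a]\bigr)
=\bigl(x^{a+1}+(\lambda-1)[a]\bigr)(1,0)+x^{-1}[a]\,(1,0)R .$$
Hence
$$E_N(A)=E_{N+a+1}(C)+(\lambda-1)[a]E_N(C)+[a]E_{N-1}(RC).$$
Both $C$ and $RC$ are shorter than $A$. The first term is trapezoidal of height $N+|A|$. Each other nonzero term is trapezoidal of height $N+|A|-2$. Apply Lemma 2.1. $\square$

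**Proposition 3.3.** *If $\lambda\ge1$ and $p,q\ge1$, then $F_\lambda(W)$ is trapezoidal, and its support contains that of $[p][q]$.*

*Proof.* By (3.1), we may assume $p\ge q$. Rotating $W$ does not change $F_\lambda(W)$. Rotate it to start just after a prefix on which $e$ is minimal. Every prefix $B$ of the new word has $e(B)\ge0$.

Lemma 3.2 now applies to every term in Lemma 3.1. If $B$ contains $j$ letters $L$, the corresponding term has height
$$e(B)+|C|=p+q-1-2j,\qquad j=0,\dots,q-1 .$$
These heights form a progression, and they are exactly the support of $[p][q]$. $\square$

### 3.3 The periodic word when $0<\lambda<4$

For large $m$ some $\lambda_j$ are close to zero, so a different argument is needed.

**Proposition 3.4.** *Let $0<\lambda<4$. Then*
$$F_\lambda((RL)^n)=\sum_{k=0}^{n-1}c_{n,k}[2k+1]\qquad\text{with all }c_{n,k}\ge1 .$$

*Proof.* Put $V=\operatorname{tr}(RL)=x^2+\lambda+x^{-2}$, so that $\Phi=V-2$. From
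$$\sum_{n\ge0}\operatorname{tr}\bigl((RL)^n\bigr)z^n=\frac{2-Vz}{1-Vz+z^2}$$
we obtain
$$\sum_{n\ge1}F_\lambda((RL)^n)z^n=\frac{1+z}{1-z}\cdot\frac{z}{1-Vz+z^2}.$$

Let $\rho=z+\cdots$ be the formal power series defined by
$$\rho=z+\frac{\lambda z\rho}{1-z\rho}.$$
Its coefficients are nonnegative, and $\rho+\rho^{-1}=z+z^{-1}-\lambda$. Therefore
$$\frac{z}{1-Vz+z^2}=\frac{\rho}{(1-\rho x^2)(1-\rho x^{-2})}=\frac{\rho}{1-\rho^2}\sum_{k\in\mathbb Z}\rho^{|k|}x^{2k}.$$
The coefficient of $[2k+1]$ is the coefficient of $x^{2k}$ minus that of $x^{2k+2}$. Thus
$$\sum_n c_{n,k}z^n=\rho^kH,\qquad H=\frac{1+z}{1-z}\cdot\frac{\rho}{1+\rho}.$$

Using
$$\Bigl(\frac{1-\rho}{1+\rho}\Bigr)^2=\frac{(1-z)^2-\lambda z}{(1+z)^2-\lambda z},$$
we can write
$$H=\frac z{1-z}+\frac{1-\sqrt{1-X}}2,\qquad 
X=\frac{4\lambda z^2}{(1-z)^2\bigl((1+z)^2-\lambda z\bigr)} .$$
Choose $0<\theta<\pi$ with $2\cos\theta=\lambda-2$. Partial fractions give
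$$X=\frac{4\lambda}{4-\lambda}\sum_{n\ge1}\Bigl(n-\frac{\sin n\theta}{\sin\theta}\Bigr)z^n .$$
These coefficients are nonnegative, and hence so are those of $1-\sqrt{1-X}$. It follows that $\rho^kH$ is coefficientwise at least $z^{k+1}/(1-z)$. It is also divisible by $z^{k+1}$, so $c_{n,k}=0$ for $k\ge n$. $\square$

### 3.4 Conclusion

For $m=3,4,6$, the numbers $\lambda_j$ form the sets $\{1\}$, $\{2\}$ and $\{3,1\}$, so Proposition 3.3 applies. For $w=(\alpha\beta)^n$, Proposition 3.4 applies for every $m$. In both cases, each $F_{\lambda_j}(W)$ is trapezoidal, with support containing that of $[p][q]$. By (3.2) and Lemma 2.1, $f$ is trapezoidal.

Put
$$d_+=\lfloor m/2\rfloor(p-1),\qquad d_-=\lfloor(m-1)/2\rfloor(q-1).$$
The support of $f$ contains that of $[p]^{\lfloor m/2\rfloor}[q]^{\lfloor(m-1)/2\rfloor}$, and hence that of $[d_++1][d_-+1]$. So the stable length is at most $|d_+-d_-|+1$.

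The numbers $d_\pm$ are the first Betti numbers of the positive and negative parts of the Seifert graph. For an alternating diagram their difference is, up to sign, the signature [15]. This proves Theorem A. $\square$

## 4. Gluing along Conway circles

**Lemma 4.1.** *Suppose $g_n=\partial(x^nG)$ is trapezoidal of height $h+n$ for every $n\ge0$, except that $g_0$ may be zero. Suppose the same for $g'_n=\partial(x^nG')$, with heights $h'+n$. Then $\partial(GG')$ is trapezoidal or zero.*

*Proof.* Write $g_0=\sum_{j\ge1}p_j[j]$, and put $S=G-\sum_jp_jx^j$. Then $\partial S=0$, so $S$ is symmetric. Write $S=\sum_{n\ge1}s_n[n]$. We have
$$g_n=\sum_jp_j[j+n]+[n]S .$$
For $n\ge1$, the coefficient of $[1]$ in this expression is $s_n$. Hence $s_n\ge0$. With the same notation for $G'$,
$$\partial(GG')=\sum_{j,l}p_jp'_l[j+l]+Sg'_0+S'g_0 .\tag{4.1}$$

If $g_0=0$, this equals $g_1g'_0$, and we are done. The case $g'_0=0$ is the same.

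Otherwise, the first sum in (4.1) is trapezoidal of height $h+h'$. Suppose $s_n>0$. Then $n$ lies in the support of $g_1$, so $n\le h+1$. The summand $s_n[n]g'_0$ is trapezoidal of height $n+h'-1$.

If $n<h+1$, then $n+2$ also lies in the support of $g_1$. So $s_{n+2}>0$ or $p_{n+1}>0$. Either way, $n+h'+1$ lies in the support of (4.1).

The same reasoning applies to $S'g_0$. Thus, whenever $j<h+h'$ lies in the support of (4.1), so does $j+2$. $\square$

**Proof of Theorem C.** Twisting $D$ twists its pieces. It therefore suffices to show that $f_D$ is trapezoidal when $D$ is connected and its pieces are robust. Let $Y,Y'$ be the two tangles.

*Case 1: the ends read in, in, out, out.* Regard $Y,Y'$ as tangles on two upward strands, so that $D$ is the closure of $YY'$.

All crossings of $D$ have the same type with respect to a checkerboard colouring. After taking a mirror image if necessary, a positive crossing $\sigma_1$ inserted between $Y$ and $Y'$ has this type. The closures of $Y\sigma_1^n$ and $Y'\sigma_1^n$ are then twistings of the pieces. By (2.1), their polynomials $g_n=\partial(x^nG)$ and $g'_n=\partial(x^nG')$ satisfy the hypotheses of Lemma 4.1.

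Let $\nabla_n,\nabla'_n$ be their Conway values. Expanding each tangle in the skein basis $1,\sigma_1$ gives
$$\nabla(D)=\nabla_1\nabla'_0+\nabla_0\nabla'_1-i[2]\nabla_0\nabla'_0 .$$
By (2.2), this is a unit times
$$g_1g'_0+g_0g'_1-[2]g_0g'_0=\partial(GG').$$
Lemma 4.1 shows that $f_D$ is trapezoidal.

*Case 2: the ends alternate.* Denote the two noncrossing pairings of the four points by $0$ and $\infty$, and the corresponding closures by superscripts. Expanding in the two crossingless tangles gives Conway's formula [5]:
$$f_D=f_{Y^0}f_{Y'^{\infty}}+f_{Y^\infty}f_{Y'^{0}} .\tag{4.2}$$
The signs are correct by the sign rule, since counting one-circle smoothings proves (4.2) at $x=1$.

The numbers of Seifert circles of $Y^0$ and $Y^\infty$ differ by one, and likewise for $Y'$. So if both products are nonzero, their heights differ by zero or two. Apply Lemma 2.1. $\square$

Call a connected diagram *prime* if no circle meeting it in two points has crossings on both sides.

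**Proof of Corollary D.** Suppose there is a non-robust alternating diagram, and choose one with the fewest crossings. It is connected. It is prime, by Lemma 2.1 and multiplicativity under connected sum. By Theorem C, no Conway circle has at least two crossings on each side.

Prime diagrams with at most three crossings are special. So our diagram has at least four crossings, and it has no monogons or bigons. It is therefore a basic polyhedron. This proves (3).

The only such polyhedra with at most eight vertices are $6^*$ and $8^*$ [5]. The second is the projection of the knot $\operatorname{Th}(3,4)$. The first consists of three great circles. For any orientation of them, some point lies to the left of all three, so the diagram is a closed 3-braid around that point. Both are robust by Theorem A. Hence every alternating diagram with at most eight crossings is robust.

For (1), induct on the number of Conway summands, allowing disconnected summands. Along the last gluing circle, the pieces are the two glued projections, possibly with one vertex smoothed. Each is a Conway sum of fewer projections with at most eight vertices. Theorem C completes the induction.

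For (2), Stoimenow [20] proved that an alternating link of braid index three is an alternating closed 3-braid, a connected sum of two $(2,k)$ torus links, or a pretzel link $P(1,p,q,r)$. These are covered by Theorem A, Lemma 2.1 and part (1), respectively. Links of smaller braid index have $f=[n]$. $\square$

## 5. Proof of Theorem B

### 5.1 States and flips

Let $D$ be a connected alternating diagram with a chosen root crossing. Direct each edge from its undercrossing end to its overcrossing end, and call it an *arrow*. Around each crossing, entering and leaving arrows alternate. Every Seifert circle is a directed cycle of arrows.

Two Seifert circles run side by side at each crossing. Call them its *left* and *right* circles, with respect to the orientation of the link. Each contains one of the two leaving arrows.

A *state* is a spanning tree $T$ directed towards the root. A non-root crossing is *raised* if its tree arrow lies on its left circle. Let $u(T)$ be the number of raised crossings. Crowell's formula [6], also stated in [3, 13], says that
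$$\Delta(-t)\doteq\sum_Tt^{u(T)} .$$

For a Seifert circle $C$, let $u_C$ count the raised crossings whose right circle is $C$. Put $\epsilon_C=1$ if the root is not on $C$ and lies on its left side. Otherwise put $\epsilon_C=0$.

We have $u_C\ge\epsilon_C$, because a tree path from $C$ to a root on its left must leave $C$ at a raised crossing. Put $b=\sum_C\epsilon_C$. In the same way, each of the other $s-2-b$ circles not containing the root forces its own unraised, non-root crossing. Hence
$$b\le u(T)\le c-1-(s-2-b)=b+d .$$
Since $\Delta$ has span $d$, the coefficient $a_k$ counts the states of *level* $k$, where
$$\operatorname{level}(T)=u(T)-b=\sum_C(u_C-\epsilon_C).\tag{5.1}$$
Every summand here is nonnegative.

The *spare arrow* of a non-root crossing $v$ is its leaving arrow not in $T$. Exchanging the tree arrow for the spare arrow gives another state exactly when the head of the spare arrow is not a descendant of $v$. Here $v$ counts as its own descendant. Call such an exchange a *flip*. Flips are reversible and change the level by one.

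**Lemma 5.1.** *A state of level $k$ has at most $2k$ downward flips.*

*Proof.* A downward flip at a crossing with right circle $C$ requires $u_C-\epsilon_C\ge1$. In that case $u_C\le2(u_C-\epsilon_C)$. Sum over $C$. $\square$

Double counting flips gives the following criterion.

$(*)$ *If every state of level $k$ has at least $2k+2$ upward flips, then $a_k\le a_{k+1}$.*

### 5.2 Long twists

**Lemma 5.2.** *If $D$ contains a coherently oriented two-strand twist with $n$ crossings, then $a_0\le\dots\le a_{n-1}$.*

*Proof.* Write $D=D_n$ as in (2.1). Root $D_2$ at one of its two twist crossings. Consider the states in which the other twist crossing points to the root along their common bigon. They correspond bijectively to the states of $D_1$, with a constant shift in $u$.

Thus $f_2\ge x^ef_1$ coefficientwise for some $e$. Degrees and parity force $e=\pm1$, and symmetry then gives both signs. Consequently $xG=f_2-x^{-1}f_1$ has nonnegative coefficients.

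Write $G=\sum G_lx^l$, and put $j=d-1-2k$. Formula (2.1) gives
$$a_{k+1}-a_k=G_{j-n}-G_{-j-n}.$$
All exponents of $G$ are at least $-(d-n+1)$. So $G_{-j-n}=0$ when $k\le n-2$. $\square$

### 5.3 A low state has many flips

A *clasp* is a bigon face bounded by a Seifert circle. A *twist region* is a class of crossings under the equivalence relation generated by sharing a bigon. In a prime diagram without clasps, every twist region is a coherently oriented two-strand twist.

**Proposition 5.3.** *Let $D$ be a prime alternating diagram with at least two crossings, no clasps, and $\tau$ twist regions. If a state $T$ has level $k$ and $\varphi$ flips, then $\varphi\ge1$ and*
$$\tau\le36\varphi+6k+13 .$$

*Proof.* The diagram has no loop edges, so every leaf of $T$ can be flipped. Hence $\varphi\ge1$, and at most $\varphi-1$ vertices have two children. Mark the following vertices:

- the root and the heads of its two leaving arrows;
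- both ends of every spare arrow that gives a flip;
- every vertex with two children.

At most $3\varphi+2$ vertices are marked. The unmarked vertices form paths in $T$, which we call *segments*. The child of the lowest vertex of a segment is marked and is not the root. So there are at most $3\varphi+1$ segments.

Draw a segment vertically, with the root above it. At each of its vertices, the two non-tree half-edges lie on the same side, east or west. The entering one lies above the leaving one. By the choice of marks, the entering one comes from a proper ancestor, and the leaving one goes to a proper descendant.

*Step 1: no spare arrow joins opposite sides of one segment.*

Suppose one runs from $v$ to $v'$. Together with the tree path between them, it forms a simple closed curve $\Gamma$ whose vertices are all unmarked.

Because the arrow changes sides, the parent of $v$ and the child of $v'$ lie on opposite sides of $\Gamma$. So $\Gamma$ separates the set $U$ of proper descendants of $v'$ from all non-descendants of $v$.

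Equally many arrows enter and leave $U$. By primeness, at least two leave it. Only one of these is a tree arrow, so another is a spare arrow that gives a flip. Its head is marked and therefore is not on $\Gamma$. Its head is thus a non-descendant of $v$, and the arrow must cross $\Gamma$. This is impossible.

*Step 2: each segment is a three-strand braid diagram.*

Let $v$ lie above $v'$, with the two consecutive among the vertices on one side of the segment. We show that the spare arrow of $v$ ends at $v'$.

The non-tree arrows are disjoint chords of the disc complementary to a neighbourhood of $T$. Walk downwards along the boundary of this disc from the tail of the spare arrow of $v$. We first meet the chord entering $v'$. We meet all chord ends at proper descendants of $v$ before any others.

If the two chords were different, the one entering $v'$ would be nested inside the one leaving $v$. It would therefore start at a proper descendant of $v$. It also starts at a proper ancestor of $v'$. So it would start between $v$ and $v'$, on the opposite side, contradicting Step 1.

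Thus the west arrows, the tree path and the east arrows form the three positions of a braid diagram. Its strands need not be coherently oriented. A *syllable* is a maximal run of consecutive vertices on one side. Consecutive vertices of a syllable share a bigon, so each syllable lies in one twist region.

*Step 3: a segment with $\nu$ syllables contains at least $\lfloor\nu/6\rfloor$ raised crossings with a common right circle.*

Suppose first that the three strands have the same link orientation. Oriented smoothing gives three vertical arcs, and the tree arrows lie on the middle one. All crossings on one of the two sides are raised, and they have the same right circle. There are at least $\lfloor\nu/2\rfloor$ of them.

Otherwise, one strand is oriented against the other two. A syllable involving this strand has length one, since there are no clasps. Syllables alternate sides, so they run cyclically through the following six types.

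| Type | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Side of syllable | east | west | east | west | east | west |
| Position of reversed strand | west | west → middle | middle → east | east | east → middle | middle → west |

Crossings of types 1 and 4 are smoothed vertically, and the others horizontally. The smoothings of types 2 and 3 together join the east position above to the west position below. Those of types 5 and 6 join the west position above to the east position below.

So a single Seifert arc passes along the east of every type 1 syllable and along the west of every type 4 syllable. In both types the tree arrows lie on the middle arc, and the two crossing strands have the same direction in both. For exactly one of these two types, the crossings are therefore raised and have this common arc on their right circle. This proves Step 3.

*Step 4: counting.*

If Step 3 supplies $y$ raised crossings in a segment, then
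$$\nu\le6y+5\le6\max(y-1,0)+11 .$$
By (5.1), the sum of $\max(y-1,0)$ over all segments is at most $k$. Every twist region contains a marked vertex or a syllable. Hence
$$\tau\le(3\varphi+2)+6k+11(3\varphi+1)=36\varphi+6k+13 .\qquad\square$$

### 5.4 Completion of the proof

Suppose first that $D$ is prime and has no bigons, so that $\tau=c$. If $a_k>a_{k+1}$, then by $(*)$ some state of level $k$ has at most $2k+1$ upward flips. By Lemma 5.1, it has at most $4k+1$ flips in all. Proposition 5.3 gives
$$c\le150k+49<150(k+1).$$
This proves the second statement of Theorem B.

Now let $D$ be any connected alternating diagram. If it has a clasp, apply (4.2) to a circle around the clasp. This gives
$$f_D=[2]f_{D'}+f_{D''},$$
where $D'$ and $D''$ are alternating and have fewer crossings. A non-prime diagram gives a product of two smaller polynomials. By induction, $f_D$ is a sum of products
$$g=[2]^j\prod_i f_{K_i},\tag{5.2}$$
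where each diagram $K_i$ satisfies the hypotheses of Proposition 5.3.

Let $b_0,\dots,b_\delta$ be the coefficients of one such product. We claim that
$$\delta\ge225(k+1)^2\quad\Longrightarrow\quad b_k\le b_{k+1}.\tag{5.3}$$

Suppose some $K_i$ has a twist region with at least $k+2$ crossings. By Lemma 5.2, its coefficients are nondecreasing through index $k+1$. Multiplication by a polynomial with nonnegative coefficients preserves this property, so $b_k\le b_{k+1}$.

Otherwise, writing $\tau_i$ for the number of twist regions of $K_i$, we have
$$\delta\le(k+1)\Bigl(j+\sum_i\tau_i\Bigr).$$
Give each factor $[2]$ two states, of levels zero and one, joined by a flip. A state of the product is a tuple of states. Levels add, and a flip changes one entry. Lemma 5.1 and the criterion $(*)$ remain valid.

If $b_k>b_{k+1}$, some state of level $k$ has at most $4k+1$ flips. Let its entry for $K_i$ have level $k_i$ and $\varphi_i\ge1$ flips. Proposition 5.3 gives $\tau_i\le49\varphi_i+6k_i$. Therefore
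$$j+\sum_i\tau_i\le49(4k+1)+6k=202k+49 .$$
It follows that $\delta<225(k+1)^2$. This proves (5.3).

Finally, suppose $d\ge225(k+1)^2$. Each summand (5.2) is symmetric and has $\delta=d-2e$ for some $e\ge0$. It contributes $b_{k+1-e}-b_{k-e}$ to $a_{k+1}-a_k$, where coefficients with negative index are zero.

If $e>k$, this contribution is nonnegative. If $e\le k$, then $\delta\ge225(k+1-e)^2$, so it is nonnegative by (5.3). Hence $a_k\le a_{k+1}$, which proves Theorem B. $\square$
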